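\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,mathtools}
\allowdisplaybreaks
\newtheorem{thrm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{A Short Proof of the Optimal Detection Time\\ for an Odd Restless Markov Arm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karthik and Sundaresan determined the least expected time needed to find the one anomalous arm among several restless Markov arms, in the limit of small error probability, when the decision maker has a trembling hand. We give a short, self-contained proof of their theorem, including the optimality of their policy. The proof rests on one martingale decomposition of the log-likelihood ratio, which compares an arbitrary policy with an arbitrary stationary strategy. One choice of the stationary strategy gives the lower bound, and another gives the upper bound. We need no linear programme, almost sure limit theorem, concentration inequality or uniform integrability argument. The resulting bounds hold at every error probability.
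\end{abstract}

\section{Introduction}\label{sec:intro}

Consider $K$ independent Markov chains, called arms, on a finite state space. One of them, the \emph{odd} arm, has transition probability matrix $P_1$, and the others have a different matrix $P_2$. A decision maker knows both matrices and looks at one arm per time step. The aim is to name the odd arm quickly, with probability of error at most $\epsilon$. The arms are \emph{restless}: they move whether or not they are observed. The information in a pull therefore depends on when the arm was last seen and in what state, and this makes the underlying control problem countably infinite.

\subsection{The Trembling Hand and the Theorem}

Motivated by visual search experiments, Karthik and Sundaresan \cite{KS} gave the decision maker a \emph{trembling hand}: with probability $\eta>0$, the intended arm is replaced by a uniformly random one. Their main result \cite[Theorem 1]{KS} says that the least expected detection time is asymptotic to $\log(1/\epsilon)/R^*(P_1,P_2)$, where $R^*(P_1,P_2)$ is the best worst-case information rate of a stationary strategy. It also says that a specific family of policies approaches this limit. We reprove both statements under the same hypotheses.

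\subsection{Prior Works}

The max--min form of the constant, and the idea of sampling as if the most likely hypothesis were true, go back to Chernoff \cite{Chernoff}. Nitinawarat and Veeravalli \cite{NV} extended them to controlled Markov observations with finitely many states and strictly positive transition probabilities. Neither condition holds here. Later papers on restless arms treat unknown matrices under additional assumptions \cite{KS2}, or best arm identification with a cap on the time between two pulls of an arm \cite{KRT,KTMT}.

The only proof of the theorem known to us is that of \cite{KS}. Its lower bound passes through a linear programme over occupancy measures and a countable-state analogue of a theorem on Markov decision problems (MDPs). Its upper bound proves an almost sure statement and then uniform integrability, which takes a chain of exponential estimates ending in a deviation inequality for Markov chains. Altogether it uses thirteen lemmas, four propositions and an auxiliary theorem.

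Our tools are classical. Martingales built from Poisson's equation were used for controlled chains by Mandl \cite{Mandl73,Mandl74}, and for Wald's identity by Moustakides \cite{Moustakides}. Sethi et al.\ \cite{Sethi} recently used that identity to obtain a non-asymptotic lower bound for testing an uncontrolled finite chain. Forming a stationary strategy from ratios of expected visit counts is standard in the theory of MDPs \cite{Altman}. Lemma~\ref{lem:com} is a form of the usual change of measure bound \cite{KCG}. Two ideas come from \cite[Appendix F]{KS}: a Doeblin condition, used there for one stationary strategy, and the strict decrease of a fractional moment of the likelihood ratio at a distinguished state. What we add is the way these tools are combined.

\subsection{An Overview of the Proof and Our Contributions}

\begin{enumerate}
\item The trembling hand can drive the system to one fixed state in a fixed number of steps, whatever the policy (Lemma~\ref{lem:reset}). Hence Poisson's equation has solutions bounded uniformly over all stationary strategies $\lambda$.
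\item Under any policy and for any $\lambda$, the log-likelihood ratio is then the sum of a linear drift at the rate of $\lambda$, a term measuring the departure of the policy from $\lambda$, a martingale, and a bounded remainder (Lemma~\ref{lem:dec}).
\item For the lower bound, we take $\lambda$ to be the policy's own average behaviour up to its stopping time. The departure term then has mean exactly zero.
\item For the upper bound, we take $\lambda$ to be the strategy that the policy follows when its guess is right. The departure term is then at most a constant times the number of wrong guesses, whose mean is bounded by a telescoping sum (Lemma~\ref{lem:wrong}).
\end{enumerate}
The argument also gives error terms, and it identifies the limiting performance of each policy in the family.

\subsection{Organisation of the Paper}

Section~\ref{sec:notation} describes the model and Section~\ref{sec:mdp} states the decomposition. Sections~\ref{sec:lower} and~\ref{sec:ach} give the lower and upper bounds, which are combined in Section~\ref{sec:main}. Section~\ref{sec:conclusion} concludes. The proofs are in Appendices~\ref{app:reset}--\ref{app:upper}, and they use no result of \cite{KS}.

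\section{Notations and Problem Formulation}\label{sec:notation}

The model is that of \cite{KS}. Let $\cA=\{1,\ldots,K\}$, with $K\geq3$, be the set of arms. Let $P_1\neq P_2$ be irreducible and aperiodic transition probability matrices on a finite set $\mathcal S$, with the same zero entries. Under hypothesis $\mathcal H_h$, $h\in\cA$, the arms are independent Markov chains $(X^a_t)$ with matrices $P_h^a$, where $P_h^h=P_1$ and $P_h^a=P_2$ for $a\neq h$. Their initial law $\nu_0$ does not depend on $h$. We write $\PP_h$ and $\EE_h$ for probability and expectation under $\mathcal H_h$.

\subsection{Policy}

Fix $\eta\in(0,1]$. At time $t$ the decision maker intends to pull $B_t$, actually pulls $A_t$, and sees $A_t$ and $\bar X_t=X_t^{A_t}$. Given the past and $B_t=b$, the arm $A_t$ equals $a$ with probability
\[
q(a|b)=\frac{\eta}{K}+(1-\eta)\,\II_{\{a=b\}}.
\]
We realise this with iid variables $U_t\in\{0\}\cup\cA$, independent of the arms and of the decision maker's randomisation, such that $\PP_h(U_t=a)=\eta/K$ for $a\in\cA$. We set $A_t=B_t$ if $U_t=0$, and $A_t=U_t$ otherwise.

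As in \cite{KS}, the first $K$ pulls are of arms $1,\ldots,K$. We place them at times $-K,\ldots,-1$, which only shifts stopping times by $K$. Let $\cF_t$ be generated by the intended arms, actual arms and observations \emph{before} time $t$. A policy $\pi$ consists of a sampling rule
\[
\beta_t(b)=\PP_h(B_t=b\mid\cF_t),\qquad t\geq0,
\]
an $(\cF_t)$-stopping time $\tau=\tau(\pi)$, and an $\cF_\tau$-measurable declaration of the odd arm. None of these depends on $h$. (Randomised stopping and declarations are covered by recording their coin tosses in the history.) We let sampling continue after $\tau$, so that all processes are defined for all $t$. For $0<\epsilon<1$, let $\Pi(\epsilon)$ be the set of policies that, under each $\mathcal H_h$, stop and declare $h$ with probability at least $1-\epsilon$.

\subsection{Delays and Last Observed States}

Let $d_a(t)\geq1$ be the time since arm $a$ was last pulled, and let $i_a(t)$ be the state seen then. The pair $S_t=(\underline d(t),\underline i(t))$ is $\cF_t$-measurable. It lies in the countable set $\mathbb S$ of all $(\underline d,\underline i)\in\mathbb N^K\times\mathcal S^K$ with exactly one delay equal to $1$. We have $S_{t+1}=T(S_t,A_t,\bar X_t)$, where $T(s,a,j)$ replaces $(d_a,i_a)$ by $(1,j)$ and adds $1$ to the other delays. For $s=(\underline d,\underline i)$, put
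\[
p_h(j|s,a)=(P_h^a)^{d_a}(j|i_a).
\]
The probability of a history has two factors. One comes from the policy and the hand, and does not depend on $h$. The other is the probability that the arms take the recorded values at the recorded times. The Markov property of the independent arms therefore gives
\begin{equation}\label{eq:obs}
\PP_h(\bar X_t=j\mid\cF_t,B_t,A_t)=p_h(j|S_t,A_t).
\end{equation}

\subsection{Log-Likelihood Ratios}

For $h'\neq h$, let $Z_{hh'}(t)$ be the log-likelihood ratio of $\mathcal H_h$ to $\mathcal H_{h'}$ for the history before time $t$. Then
\begin{equation}\label{eq:inc}
Z_{hh'}(t+1)-Z_{hh'}(t)=\log\frac{p_h(\bar X_t|S_t,A_t)}{p_{h'}(\bar X_t|S_t,A_t)}.
\end{equation}
Choose $m_0\geq1$ such that $P_1^{m_0}$ and $P_2^{m_0}$ have no zero entry \cite[Proposition 1.7]{LP}. Let $p_{\min}$ be the least positive entry of the matrices $P_1^d,P_2^d$ with $1\leq d\leq m_0$. For $d\geq m_0$, each entry of $P_k^d$ is an average of entries of $P_k^{m_0}$, and so is at least $p_{\min}$. Moreover, $P_1^d$ and $P_2^d$ have the same zero entries for every $d$. Hence the increments \eqref{eq:inc} are bounded in absolute value by $\kappa=\log(1/p_{\min})$, and $Z_{hh'}(0)$ takes finitely many values, all finite.

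Throughout, $C$ denotes a finite positive constant that may change from line to line. It depends only on $K,\eta,P_1,P_2$ and $\nu_0$, and never on a policy or its parameters.

\section{Preliminaries on MDPs}\label{sec:mdp}

Fix the true hypothesis $\mathcal H_h$. A \emph{stationary randomised strategy} (SRS) is a family $\lambda=\{\lambda(\cdot|s):s\in\mathbb S\}$ of distributions on $\cA$, used as the sampling rule $\beta_t=\lambda(\cdot|S_t)$. It pulls arm $a$ in state $s$ with probability
\[
\lambda^\eta(a|s)=\frac{\eta}{K}+(1-\eta)\lambda(a|s).
\]
By \eqref{eq:obs}, it makes $(S_t)$ a Markov chain, whose transition matrix we call $Q_\lambda$.

Choose $i^*\in\mathcal S$ with $P_1(\cdot|i^*)\neq P_2(\cdot|i^*)$. Let $s^*=(\underline d^*,(i^*,\ldots,i^*))$, where $\underline d^*$ is a permutation of $(1,\ldots,K)$ with $d_h^*=1$. Put $m=m_0+K$ and $\alpha=(\eta p_{\min}/K)^K$.

\begin{Lemma}\label{lem:reset}
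Under every sampling rule and for all $t\geq0$,
\begin{equation}\label{eq:reset}
\PP_h(S_{t+m}=s^*\mid\cF_t)\geq\alpha.
\end{equation}
For every SRS $\lambda$, the matrix $Q_\lambda$ has a unique stationary distribution $\mu^\lambda$. It satisfies $\mu^\lambda(s^*)\geq\alpha$ and
\begin{equation}\label{eq:mix}
\|Q_\lambda^n(s,\cdot)-\mu^\lambda\|_1\leq2(1-\alpha)^{\lfloor n/m\rfloor}\qquad\text{for all }s\in\mathbb S,\ n\geq0.
\end{equation}
\end{Lemma}
\begin{IEEEproof}
See Appendix~\ref{app:reset}.
\end{IEEEproof}

Let $k_{hh'}(s,a)=D\big(p_h(\cdot|s,a)\,\|\,p_{h'}(\cdot|s,a)\big)\in[0,\kappa]$, where $D$ is relative entropy. Define
\begin{equation}\label{eq:R}
R_{hh'}(\lambda)=\sum_{s,a}\mu^\lambda(s)\,\lambda^\eta(a|s)\,k_{hh'}(s,a),\qquad
R_h(\lambda)=\min_{h'\neq h}R_{hh'}(\lambda),\qquad
R^*=\sup_\lambda R_h(\lambda).
\end{equation}
The last quantity is the constant $R^*(P_1,P_2)$ of \cite{KS}. Relabelling the arms shows that it does not depend on $h$. Keeping only the term $(s,a)=(s^*,h)$ gives the lower estimate in
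\begin{equation}\label{eq:pos}
0<c\coloneqq\frac{\alpha\eta}{K}\,D\big(P_1(\cdot|i^*)\,\|\,P_2(\cdot|i^*)\big)\leq R_{hh'}(\lambda)\leq\kappa.
\end{equation}

The next lemma drives both bounds. In it, the sampling rule in use need not be related to $\lambda$.

\begin{Lemma}\label{lem:dec}
For every SRS $\lambda$ and every $h'\neq h$, there is a function $g:\mathbb S\times\cA\to[-C,C]$ with the following property. Given any sampling rule $(\beta_t)$, put
\[
\Delta_t=\sum_b\big[\beta_t(b)-\lambda(b|S_t)\big]\,g(S_t,b).
\]
Then there is an $(\cF_n)$-martingale $Y_{h'}$ under $\PP_h$, starting at $0$ and with increments bounded by $C$, such that
\begin{equation}\label{eq:dec}
\Big|Z_{hh'}(n)-nR_{hh'}(\lambda)-\sum_{t<n}\Delta_t-Y_{h'}(n)\Big|\leq C\qquad\text{for all }n\geq0.
\end{equation}
\end{Lemma}
\begin{IEEEproof}
See Appendix~\ref{app:dec}.
\end{IEEEproof}

We use two textbook facts about such a martingale \cite[Sections 10.10 and 12.1]{Williams}. By optional stopping, $\EE_h[Y_{h'}(\sigma)]=0$ for every stopping time $\sigma$ of finite mean. By orthogonality of the increments, $\EE_h[Y_{h'}(\sigma)^2]\leq C\,\EE_h[\sigma]$ for every bounded stopping time $\sigma$.

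\section{Lower Bound}\label{sec:lower}

A reliable policy must collect about $\log(1/\epsilon)$ units of evidence against each alternative.

\begin{Lemma}\label{lem:com}
If $\pi\in\Pi(\epsilon)$ and $\EE_h[\tau]<\infty$, then $\EE_h[Z_{hh'}(\tau)]\geq\log(1/\epsilon)-2$ for every $h'\neq h$.
\end{Lemma}

On average, it collects this evidence at the rate of some SRS. This gives the converse.

\begin{prop}\label{prop:lower}
Every $\pi\in\Pi(\epsilon)$ satisfies $R^*\,\EE_h[\tau(\pi)]\geq\log(1/\epsilon)-C$.
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:lower} for both statements.
\end{IEEEproof}

\section{Achievability}\label{sec:ach}

We now recall the policy of \cite{KS}. Fix $L>1$ and $\delta>0$. For each $h\in\cA$, choose an SRS $\lambda_{h,\delta}$ with $R_h(\lambda_{h,\delta})\geq R^*/(1+\delta)$, and let $M_h(n)=\min_{h'\neq h}Z_{hh'}(n)$.

\medskip\hrule\medskip
\noindent\textbf{Policy $\pi^\star(L,\delta)$.} At each time $n\geq0$:\footnote{The notation of \cite{KS} includes the observation at time $n$ in $Z_{hh'}(n)$. We index the statistic by the observations available when $B_n$ is chosen.}\\
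(1) Take as the current guess $\theta(n)$ a maximiser of $h\mapsto M_h(n)$, breaking ties at random.\\
(2) If $M_{\theta(n)}(n)\geq\log((K-1)L)$, stop and declare $\theta(n)$.\\
(3) Otherwise draw $B_n$ from $\lambda_{\theta(n),\delta}(\cdot|S_n)$.
\medskip\hrule\medskip

For the analysis, sampling continues after $\tau$ according to steps (1) and (3).

\subsection{Performance of the Policy}

If $M_h(n)>0$, then $M_{h'}(n)\leq-Z_{hh'}(n)<0$ for all $h'\neq h$, and so $\theta(n)=h$. The number of wrong guesses under $\mathcal H_h$ is therefore at most
\[
W=\#\{t\geq0:M_h(t)\leq0\}.
\]

\begin{Lemma}\label{lem:wrong}
Under every sampling rule, $\EE_h[W]\leq C$.
\end{Lemma}
\begin{IEEEproof}
See Appendix~\ref{app:wrong}.
\end{IEEEproof}

\begin{prop}\label{prop:upper}
For all $L>1$ and $\delta>0$, we have $\pi^\star(L,\delta)\in\Pi(1/L)$ and
\begin{equation}\label{eq:two}
\log L-C\;\leq\;R_h(\lambda_{h,\delta})\,\EE_h[\tau(\pi^\star(L,\delta))]\;\leq\;\log L+C\big(1+\sqrt{\log L}\big).
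\end{equation}
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:upper}.
\end{IEEEproof}

\section{Main Result}\label{sec:main}

The first assertion below is \cite[Theorem 1]{KS}.

\begin{thrm}\label{thm:main}
In the model of Section~\ref{sec:notation}, for every $\eta\in(0,1]$ and $h\in\cA$,
\begin{equation}\label{eq:main}
\lim_{\epsilon\downarrow0}\ \inf_{\pi\in\Pi(\epsilon)}\frac{\EE_h[\tau(\pi)]}{\log(1/\epsilon)}
=\lim_{\delta\downarrow0}\ \lim_{L\to\infty}\frac{\EE_h[\tau(\pi^\star(L,\delta))]}{\log L}
=\frac1{R^*}.
\end{equation}
Moreover, for every $\epsilon\in(0,1)$,
\begin{equation}\label{eq:rate}
-C\;\leq\;R^*\inf_{\pi\in\Pi(\epsilon)}\EE_h[\tau(\pi)]-\log(1/\epsilon)\;\leq\;C\big(1+\sqrt{\log(1/\epsilon)}\big).
\end{equation}
\end{thrm}

\begin{IEEEproof}
The left inequality in \eqref{eq:rate} is Proposition~\ref{prop:lower}. For the right one, apply Proposition~\ref{prop:upper} with $L=1/\epsilon$ and let $\delta\downarrow0$, recalling that $C$ does not depend on $\delta$. Dividing \eqref{eq:rate} by $\log(1/\epsilon)$ shows that the first limit in \eqref{eq:main} is $1/R^*$. By \eqref{eq:two}, the limit in $L$ exists and equals $1/R_h(\lambda_{h,\delta})$. This lies between $1/R^*$ and $(1+\delta)/R^*$, and so tends to $1/R^*$ as $\delta\downarrow0$.
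\end{IEEEproof}

\section{Concluding Remarks}\label{sec:conclusion}

\begin{enumerate}
\item Whether the supremum defining $R^*$ is attained is left open in \cite{KS}. It is attained. Let $r_\lambda(s)=\sum_a\lambda^\eta(a|s)k_{hh'}(s,a)$. Each state has finitely many successors, so $(Q_\lambda^nr_\lambda)(s^*)$ is a polynomial in finitely many coordinates of $\lambda$. By \eqref{eq:mix}, it converges to $R_{hh'}(\lambda)$ uniformly in $\lambda$. Hence $R_h$ is continuous on the set of all SRS, which is a product of simplices and thus compact. One may therefore take $\delta=0$ in Proposition~\ref{prop:upper}.

\item The convention on the first $K$ pulls can be dropped. Start the arms at time $0$, give an arm not yet observed at time $t$ the delay $t+1$ and a fictitious last state $\circ$, and put $P_k^d(\cdot|\circ)=\nu_0P_k^{d-1}$. After decreasing $p_{\min}$ if necessary, the proofs apply to the enlarged state space. The new states cannot be reached from $\mathbb S$, so they have no stationary mass and $R^*$ is unchanged.

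\item Our constants blow up as $\eta\downarrow0$. We make no claim about the case $\eta=0$, which is also outside \cite[Theorem 1]{KS}.
\end{enumerate}

\appendices

\section{Proof of Lemma \ref{lem:reset}}\label{app:reset}

The times $t_a=t+m-d_a^*$, $a\in\cA$, are $t+m_0,\ldots,t+m-1$ in some order. If
\[
U_{t_a}=a\quad\text{and}\quad X^a_{t_a}=i^*\qquad\text{for every }a\in\cA,
\]
then $S_{t+m}=s^*$, whatever the policy does. Given $\cF_t$ and $(X_t^1,\ldots,X_t^K)$, these $2K$ events are independent. Those of the first kind have probability $\eta/K$. Those of the second kind have probability at least $p_{\min}$, because $t_a-t\geq m_0$. This proves \eqref{eq:reset}.

The same argument applies from any initial state $s=(\underline d,\underline i)$, on starting arm $a$ in state $i_a$ at time $-d_a$. Thus $Q_\lambda^m(s,s^*)\geq\alpha$ for all $s$, and Doeblin's argument finishes the proof. Namely, write
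\[
Q_\lambda^m(s,s')=\alpha\,\II_{\{s'=s^*\}}+(1-\alpha)Q'(s,s'),
\]
where $Q'$ is stochastic. The map $\mu\mapsto\mu Q_\lambda^m$ contracts the $\ell^1$ distance between probability vectors by the factor $1-\alpha$. It therefore has a unique fixed point $\mu^\lambda$, and $\mu^\lambda(s^*)\geq\alpha$. Since $\mu^\lambda Q_\lambda$ is also a fixed point, $\mu^\lambda$ is stationary. Every stationary distribution is a fixed point, so there is no other. Iterating the contraction gives \eqref{eq:mix}.\hfill\IEEEQED

\section{Proof of Lemma \ref{lem:dec}}\label{app:dec}

Write $Q=Q_\lambda$, $R=R_{hh'}(\lambda)$, $Z=Z_{hh'}$ and $r(s)=\sum_a\lambda^\eta(a|s)k_{hh'}(s,a)$. Then $0\leq r\leq\kappa$ and $\sum_s\mu^\lambda(s)r(s)=R$. By \eqref{eq:mix}, the series
\[
v=\sum_{n\geq0}(Q^nr-R)
\]
converges uniformly, and $|v|\leq2\kappa m/\alpha$. Applying $Q$ term by term gives Poisson's equation $r+Qv=R+v$. Define
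\[
g(s,b)=\sum_aq(a|b)\Big[k_{hh'}(s,a)+\sum_jp_h(j|s,a)\,v\big(T(s,a,j)\big)\Big].
\]
Then $|g|\leq C$. Since $\sum_b\lambda(b|s)q(a|b)=\lambda^\eta(a|s)$, we have
\begin{equation}\label{eq:poisson}
\sum_b\lambda(b|s)\,g(s,b)=r(s)+(Qv)(s)=R+v(s).
\end{equation}
The process $\Phi_n=Z(n)+v(S_n)-nR$ has increments bounded by $C$. By \eqref{eq:obs}, \eqref{eq:inc} and \eqref{eq:poisson},
\[
\EE_h[\Phi_{t+1}-\Phi_t\mid\cF_t]=\sum_b\beta_t(b)\,g(S_t,b)-v(S_t)-R=\Delta_t.
\]
So $Y_{h'}(n)=\Phi_n-\Phi_0-\sum_{t<n}\Delta_t$ is a martingale with increments bounded by $C$. The expression inside the absolute value in \eqref{eq:dec} equals $Z(0)+v(S_0)-v(S_n)$, which is bounded by $C$.\hfill\IEEEQED

\section{Proofs of Lemma \ref{lem:com} and Proposition \ref{prop:lower}}\label{app:lower}

Summing over the histories at which a policy stops gives, for every $G\in\cF_\tau$ contained in $\{\tau<\infty\}$,
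\begin{equation}\label{eq:com}
\PP_{h'}(G)=\EE_h\big[e^{-Z_{hh'}(\tau)}\,\II_G\big].
\end{equation}

\begin{IEEEproof}[Proof of Lemma \ref{lem:com}]
The variable $Z_{hh'}(\tau)$ is integrable, being bounded by $C+\kappa\tau$ in absolute value. Let $G$ be the event that $\pi$ stops and declares $h$. Then $\PP_h(G)\geq1-\epsilon$ and $\PP_{h'}(G)\leq\epsilon$. By \eqref{eq:com},
\[
\EE_h\Big[\exp\big(\II_G\log(1/\epsilon)-Z_{hh'}(\tau)\big)\Big]\leq\frac{\PP_{h'}(G)}{\epsilon}+\PP_{h'}(\tau<\infty)\leq2.
\]
Jensen's inequality gives $\EE_h[Z_{hh'}(\tau)]\geq(1-\epsilon)\log(1/\epsilon)-\log2\geq\log(1/\epsilon)-2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:lower}]
We may assume that $\EE_h[\tau]<\infty$. Define
\[
N(s,b)=\EE_h\Big[\sum_{t<\tau}\II_{\{S_t=s\}}\,\beta_t(b)\Big],\qquad
N(s)=\sum_bN(s,b),\qquad
\lambda(b|s)=\frac{N(s,b)}{N(s)},
\]
with $\lambda(\cdot|s)$ arbitrary when $N(s)=0$. This SRS does not depend on $h'$. Apply Lemma~\ref{lem:dec} to it, for any $h'\neq h$. As $g$ is bounded and $\tau$ has finite mean, Fubini's theorem gives
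\[
\EE_h\Big[\sum_{t<\tau}\Delta_t\Big]=\sum_{s,b}\big[N(s,b)-N(s)\lambda(b|s)\big]\,g(s,b)=0.
\]
Take expectations in \eqref{eq:dec} at $n=\tau$. By optional stopping and Lemma~\ref{lem:com},
\[
\log(1/\epsilon)-2\leq\EE_h[Z_{hh'}(\tau)]\leq R_{hh'}(\lambda)\,\EE_h[\tau]+C.
\]
Minimise over $h'$ and use $R_h(\lambda)\leq R^*$.
\end{IEEEproof}

\section{Proof of Lemma \ref{lem:wrong}}\label{app:wrong}

Fix $h'\neq h$ and let $V_t=e^{-Z_{hh'}(t)/2}$. Since $\II_{\{Z_{hh'}(t)\leq0\}}\leq V_t$, it suffices to show that $\sum_t\EE_h[V_t]\leq C$ and then to sum over $h'$. By \eqref{eq:obs} and \eqref{eq:inc},
\[
\EE_h[V_{t+1}\mid\cF_t,B_t,A_t]=V_t\sum_j\sqrt{p_h(j|S_t,A_t)\,p_{h'}(j|S_t,A_t)}.
\]
The sum is at most $1$ by the Cauchy--Schwarz inequality. When $(S_t,A_t)=(s^*,h)$, it equals $\rho=\sum_j\sqrt{P_1(j|i^*)P_2(j|i^*)}<1$. Also, $\PP_h(A_t=h\mid\cF_t)\geq\eta/K$. With $\gamma=(1-\rho)\eta/K$, we obtain
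\[
\gamma\,\EE_h\big[V_t\,\II_{\{S_t=s^*\}}\big]\leq\EE_h[V_t]-\EE_h[V_{t+1}].
\]
On the other hand, $V_{t+m}\geq e^{-m\kappa/2}V_t$, so \eqref{eq:reset} gives
\[
\EE_h\big[V_{t+m}\,\II_{\{S_{t+m}=s^*\}}\big]\geq\alpha e^{-m\kappa/2}\,\EE_h[V_t].
\]
Summing over $t$ and telescoping yields $\gamma\alpha e^{-m\kappa/2}\sum_{t\geq0}\EE_h[V_t]\leq\EE_h[V_0]\leq C$.\hfill\IEEEQED

\section{Proof of Proposition \ref{prop:upper}}\label{app:upper}

Write $\tau=\tau(\pi^\star(L,\delta))$, $\lambda=\lambda_{h,\delta}$ and $R=R_h(\lambda)$, and apply Lemma~\ref{lem:dec} with this $\lambda$. Whenever $M_h(t)>0$, the policy samples with $\beta_t=\lambda(\cdot|S_t)$, and so $\Delta_t=0$. At the other $W$ times, $|\Delta_t|\leq C$. Hence
\begin{equation}\label{eq:star}
\big|Z_{hh'}(n)-nR_{hh'}(\lambda)-Y_{h'}(n)\big|\leq C(1+W)\qquad\text{for all }n\geq0,\ h'\neq h.
\end{equation}

\emph{The upper bound in \eqref{eq:two}.} Fix $n$, and let $\sigma=\min(\tau,n)$ and $x=\EE_h[\sigma]$. We have $M_h(t)<\log((K-1)L)$ for $t<\tau$. Also, $M_h(0)\leq C$, and $M_h$ increases by at most $\kappa$ per step. Thus $M_h(\sigma)\leq\log L+C$. Using \eqref{eq:star} at time $\sigma$, with an $h'$ that attains the minimum in $M_h(\sigma)$, we get
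\[
R\,\sigma\leq\log L+C(1+W)+\sum_{h'\neq h}|Y_{h'}(\sigma)|.
\]
Take expectations. Lemma~\ref{lem:wrong} and the bound $\EE_h|Y_{h'}(\sigma)|\leq(\EE_h[Y_{h'}(\sigma)^2])^{1/2}\leq C\sqrt x$ give
\begin{equation}\label{eq:quad}
Rx\leq\log L+C+C\sqrt x.
\end{equation}
Since $x$ is finite and $R\geq c>0$ by \eqref{eq:pos}, this forces $x\leq C(1+\log L)$. Substituting into the last term of \eqref{eq:quad} gives $Rx\leq\log L+C(1+\sqrt{\log L})$. Now let $n\to\infty$ and use monotone convergence.

\emph{The error probability.} We have just shown that $\tau$ is almost surely finite under every hypothesis. On the event $G$ that the policy declares a given $h'\neq h$, we have $Z_{h'h}(\tau)\geq\log((K-1)L)$. By \eqref{eq:com} with $h$ and $h'$ interchanged, $\PP_h(G)\leq1/((K-1)L)$. Summing over $h'$ shows that $\pi^\star(L,\delta)\in\Pi(1/L)$.

\emph{The lower bound in \eqref{eq:two}.} Take expectations in \eqref{eq:star} at $n=\tau$. By Lemma~\ref{lem:com} with $\epsilon=1/L$, optional stopping and Lemma~\ref{lem:wrong},
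\[
\log L-2\leq\EE_h[Z_{hh'}(\tau)]\leq R_{hh'}(\lambda)\,\EE_h[\tau]+C.
\]
Minimising over $h'$ completes the proof.\hfill\IEEEQED

\end{document}
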